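\documentclass{amsart}

\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\divergence}{div}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lop}{\mathcal{L}}

\begin{document}

\title{Stability of Lipschitz cones\\ under mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clutterbuck and Schn\"urer proved that the expanding solution of
graphical mean curvature flow coming out of a suitable mean convex
cone attracts, without rescaling, every solution whose initial data
approach the cone at infinity. We give a short proof, in which the
difference of the two solutions is compared with one explicit
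function. No curvature condition is used, and the result holds for
all Lipschitz cones.
\end{abstract}

\maketitle

\section{Introduction}

An entire graph moves by mean curvature if its height function
satisfies
\begin{equation}\label{mcf}
\dot u=\sqrt{1+|Du|^2}\,
\divergence\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)
=a^{ij}(Du)\,u_{ij},
\end{equation}
where $a^{ij}(p)=\delta^{ij}-p^ip^j/(1+|p|^2)$. By a \emph{solution}
we mean a function
$u\in C^\infty_{loc}(\R^n\times(0,\infty))\cap
C^0_{loc}(\R^n\times[0,\infty))$, $n\ge1$, that satisfies \eqref{mcf}
for $t>0$. No growth condition is imposed, and we write
$u_0=u(\cdot,0)$. A \emph{cone} is a function $k:\R^n\to\R$ that is
positive homogeneous of degree one. Every Lipschitz cone is the
initial value of a homothetically expanding solution
$U(x,t)=\sqrt t\,U(x/\sqrt t,1)$, see \cite{EHAnnals,EH,Stavrou}. The
stability question is whether $U$ attracts all solutions $u$ with
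\begin{equation}\label{close to k}
\sup_{|x|\ge r}|u_0-k|\to0\quad\text{as}\quad r\to\infty.
\end{equation}

J. Clutterbuck and O. Schn\"urer \cite{CS} answered this for the class
$\K$ of cones that are smooth with mean curvature $H\ge0$ away from
the origin, lie above a linear function and, if $n\ge3$, satisfy
$|A|^2(p)<\left(\frac{n-2}2\right)^2|p|^{-2}$ at all points $p\ne0$ of
$\graph k$ where $H$ vanishes. Here $A$ is the second fundamental
form.

\begin{theorem}[{\cite[Theorem 1.3]{CS}}]\label{cone thm}
Let $k\in\K$, let $U$ be the expanding solution with $U(\cdot,0)=k$,
and let $u$ be a solution satisfying \eqref{close to k}. Then, for
every $m\in\N$,
$$\|u(\cdot,t)-U(\cdot,t)\|_{C^m(\R^n)}\to0\quad\text{as}\quad
t\to\infty.$$
\end{theorem}

We prove the following more general statement.

\begin{theorem}\label{main thm}
Let $u$ and $v$ be solutions whose initial values are uniformly
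continuous and satisfy
\begin{equation}\label{close}
\sup_{|x|\ge r}|u_0-v_0|\to0\quad\text{as}\quad r\to\infty.
\end{equation}
Then, for every $m\in\N$,
$$\|u(\cdot,t)-v(\cdot,t)\|_{C^m(\R^n)}\to0\quad\text{as}\quad
t\to\infty.$$
\end{theorem}

In particular, Theorem \ref{cone thm} holds for every Lipschitz cone,
whatever its curvature. An extension of Theorem \ref{cone thm} to
continuous cones is conjectured in \cite{CS}. Cones that are
continuous but not Lipschitz are not covered here.

Convergence to an expanding solution after rescaling is due to
K. Ecker and G. Huisken \cite{EHAnnals} and N. Stavrou \cite{Stavrou};
see H. Du and N. K. Yip \cite{DY} for related results with small
Lipschitz norm. Without rescaling, the proof in \cite{CS} traps $u$,
up to a small error, between time translates of $U$. This needs the
inequality $U>k$ and a stationary barrier below the cone, which is
obtained by deforming the cone along an auxiliary flow. Hyperplanes
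and the dimensions $n\le2$ are treated separately. A. Cesaroni,
H. Kr\"oner and M. Novaga \cite[Section 4]{CKN} follow the same scheme
for anisotropic flows. Their stationary barrier is simpler, but it
requires strict mean convexity. For the different question of
stability in expander coordinates, see B. Lambert and O. Schn\"urer
\cite{LS}.

Our proof and its organization are as follows. Section \ref{est sec}
records interior estimates for a single solution. They show that the
difference $w=u-v$ satisfies, for $t\ge\tau>0$, a linear uniformly
parabolic equation with a drift of size $O(t^{-1/2})$. In Section
\ref{barr sec} we check that
$$\Phi(x,t)=\frac{t^{-\alpha}}{L+\cosh\left(Kx^1/\sqrt t\right)}$$
is a supersolution of every such equation, for suitable positive
constants $K$, $L$ and $\alpha$. In Section \ref{proof sec} the
maximum principle gives $|w|\le3\epsilon+M\Phi$, and the theorem
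follows. Appendix \ref{mp app} contains the standard maximum principle
that we use.

The model for this argument is G. Huisken's proof of the stability of
hyperplanes, given in \cite[Appendix A]{CS}, where the height is
compared with $\epsilon$ plus a multiple of the heat kernel. Barriers
that depend on one space variable are used for hyperplanes in
\cite{CKN}. Self-similar comparison functions with a non-standard
decay exponent are familiar for equations without drift, see
\cite{KPV,AT}. Absorbing a drift by means of a large constant in an
exponential is the device from the proof of Hopf's lemma.

\section{Interior Estimates}\label{est sec}

We quote two local estimates, valid for every solution $u$. The first
is the gradient estimate of T. Colding and W. Minicozzi
\cite[Theorem 1]{CM}: for $x\in\R^n$ and $r>0$,
\begin{equation}\label{grad est}
\log\left|Du\left(x,\tfrac{r^2}{4n}\right)\right|\le
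c(n)\bigg(1+\frac1r\sup_{B_{\sqrt{2n+1}\,r}(x)}|u_0|\bigg)^2.
\end{equation}
As $u$ need not be smooth at $t=0$, one applies their result to
$u(\cdot,\cdot+\sigma)$ and lets $\sigma\downarrow0$. The second is
due to Ecker and Huisken \cite[Theorems 3.1 and 3.4]{EH}: for
$m\ge1$,
\begin{equation}\label{higher est}
|Du|\le G\ \text{ in }B_1(0)\times\left[\tfrac12,1\right]
\quad\Longrightarrow\quad|D^mu(0,1)|\le c(n,m,G).
\end{equation}
They bound $A$ and its covariant derivatives, which for a graph of
bounded gradient amounts to \eqref{higher est}.

\begin{lemma}\label{est lem}
Let $u$ be a solution such that $u_0$ is uniformly continuous, and set
$\omega(r)=\sup_{|x-y|\le r}|u_0(x)-u_0(y)|$.
\begin{enumerate}[(i)]
\item\label{height} For all $t>0$, we have
$|u(\cdot,t)-u_0|\le\sqrt{2nt}+\omega\big(\sqrt{2nt}\big)$.
\item\label{derivs} For $t\ge\tau>0$ and $m\ge1$, we have
$|D^mu(\cdot,t)|\le c(n,m,\tau,\omega)\,t^{(1-m)/2}$.
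\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $r=\sqrt{2nt}$ and $z>u_0(x)+r+\omega(r)$. The sphere of
radius $r$ about $(x,z)$ lies strictly above $\graph u_0$. Under mean
curvature flow it shrinks to its center at time $t$, and by the
avoidance principle it stays above the graph of $u$. Hence
$u(x,t)\le z$. Applying this to $-u$ gives the lower bound.

(ii) Fix $x_0\in\R^n$ and $t_0\ge\tau$, and consider the solution
$$\tilde u(x,t)=t_0^{-1/2}
\left(u\big(x_0+\sqrt{t_0}\,x,\,t_0t\big)-u_0(x_0)\right).$$
Subdividing a segment shows that
$\omega(r)\le(1+r/\sqrt\tau)\,\omega(\sqrt\tau)$. Therefore
$$|\tilde u(x,0)|\le N(1+|x|),\qquad N=\omega(\sqrt\tau)/\sqrt\tau.$$
By \eqref{grad est} with $r=\sqrt{4nt}$, we get $|D\tilde u|\le G(n,N)$
in $B_1(0)\times[\frac12,1]$. Now \eqref{higher est} bounds
$D^m\tilde u(0,1)=t_0^{(m-1)/2}D^mu(x_0,t_0)$ in terms of $n$, $m$ and
$N$.
\end{proof}

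\section{Barrier Construction}\label{barr sec}

Near $x^1=0$, the barrier is concave enough to overcome the drift. The
constant $L$ moves its convex part so far out that the spreading of
the profile dominates there.

\begin{lemma}\label{barr lem}
Given $\Lambda\ge1$, set $K=2\Lambda^2$, $L=\sinh(4K^2)$ and
$\alpha=1/(L+1)$. Then
$$\Phi(x,t)=\frac{t^{-\alpha}}{L+\cosh\left(Kx^1/\sqrt t\right)},
\qquad t>0,$$
satisfies $\dot\Phi-a\,\Phi_{11}-b\,\Phi_1>0$ whenever
$1/\Lambda\le a\le1$ and $|b|\le\Lambda/\sqrt t$.
\end{lemma}

\begin{proof}
Write $s=Kx^1/\sqrt t$ and $h=L+\cosh s$. Differentiating, and then
using the bounds on $a$ and $b$ and $|\sinh s|\le\cosh s$, we find
\begin{align*}
&t^{1+\alpha}h^2\big(\dot\Phi-a\,\Phi_{11}-b\,\Phi_1\big)\\
&\quad=-\alpha h+\frac{s\sinh s}2
+aK^2\left(\cosh s-\frac{2\sinh^2s}h\right)+bK\sqrt t\,\sinh s\\
&\quad\ge\left[\left(\frac{K^2}\Lambda-\Lambda K\right)\cosh s
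-\alpha h\right]
+\frac{|\sinh s|}{2h}\Big[\,|s|\,h-4K^2|\sinh s|\,\Big].
\end{align*}
The first bracket is positive, because
$K^2/\Lambda-\Lambda K=2\Lambda^3\ge2$ and $\alpha h\le\cosh s$. The
second one is non-negative. For $|s|\ge4K^2$ this follows from
$h\ge|\sinh s|$. For $|s|\le4K^2$, convexity of $\sinh$ on
$[0,\infty)$ gives $4K^2|\sinh s|\le|s|\sinh(4K^2)\le|s|\,h$.
\end{proof}

\section{Decaying Perturbations}\label{proof sec}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $w=u-v$ and $\epsilon>0$. The function $u_0-v_0$ is bounded, so by
Lemma \ref{est lem}\,\eqref{height}, $w$ is bounded on every finite
time interval. The same estimate yields $\tau>0$ such that
$|w(\cdot,\tau)|\le|u_0-v_0|+2\epsilon$. By \eqref{close}, there is
$R>0$ with
\begin{equation}\label{small outside}
|w(x,\tau)|\le3\epsilon\quad\text{for}\quad|x|\ge R.
\end{equation}

Subtracting the equations for $u$ and $v$, we obtain
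$$\Lop w:=\dot w-a^{ij}(Du)\,w_{ij}-b^lw_l=0,\qquad
b^l=v_{ij}\int_0^1\frac{\partial a^{ij}}{\partial p^l}
(Dv+\theta Dw)\,d\theta.$$
According to Lemma \ref{est lem}\,\eqref{derivs}, the functions $Du$,
$Dv$ and $\sqrt t\,D^2v$ are bounded for $t\ge\tau$. Hence there is
$\Lambda\ge1$ such that
$$\frac1\Lambda\le\frac1{1+|Du|^2}\le a^{11}(Du)\le1
\quad\text{and}\quad|b|\le\frac\Lambda{\sqrt t}
\qquad\text{in }\R^n\times[\tau,\infty).$$
Let $\Phi$ be the corresponding function from Lemma \ref{barr lem}. It
depends only on $x^1$ and $t$, so $\Lop\Phi>0$ for $t\ge\tau$.

Since $\Phi(\cdot,\tau)$ is positive and continuous,
\eqref{small outside} allows us to choose $M>0$ with
$|w(\cdot,\tau)|\le3\epsilon+M\Phi(\cdot,\tau)$ in $\R^n$. The maximum
principle, Lemma \ref{mp lem}, applied to $\pm w-3\epsilon-M\Phi$,
gives
$$|w|\le3\epsilon+M\Phi\le3\epsilon+Mt^{-\alpha}
\qquad\text{in }\R^n\times[\tau,\infty).$$
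Thus $\limsup_{t\to\infty}\sup|w(\cdot,t)|\le3\epsilon$ for every
$\epsilon>0$, that is, $w(\cdot,t)\to0$ uniformly.

For $m\ge2$, Lemma \ref{est lem}\,\eqref{derivs} shows directly that
$D^mw(\cdot,t)\to0$ uniformly. Finally, Taylor's formula gives
$\sup|Dw|\le2\sup|w|+\frac12\sup|D^2w|$ at each time, which settles
the case $m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone thm}]
Away from the origin, $Dk$ is continuous and homogeneous of degree
zero, hence bounded. So $k$ is Lipschitz. The function $u_0-k$ is
continuous and tends to zero at infinity, so it is uniformly
continuous. Hence $u_0$ is uniformly continuous as well, and Theorem
\ref{main thm} applies with $v=U$.
\end{proof}

\begin{remark}
Decay in one direction is enough: in \eqref{close}, the set
$\{|x|\ge r\}$ may be replaced by $\{|x^1|\ge r\}$. Indeed, $u_0-v_0$
is then still bounded by uniform continuity, and $\Phi(\cdot,\tau)$
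has a positive lower bound on each slab $\{|x^1|\le R\}$. The rest of
the proof is unchanged.
\end{remark}

\begin{appendix}
\section{A Maximum Principle}\label{mp app}

The following is classical, and we include the proof for completeness.

\begin{lemma}\label{mp lem}
Let $\Lop=\partial_t-a^{ij}\partial_i\partial_j-b^i\partial_i$ on
$Q=\R^n\times[\tau,T]$, where $0\le(a^{ij})\le(\delta^{ij})$ and $b$
is bounded. If $f$ is smooth and bounded above in $Q$, $\Lop f\le0$
and $f(\cdot,\tau)\le0$, then $f\le0$ in $Q$.
\end{lemma}

\begin{proof}
For $\mu>2n+\sup|b|$, the function $\psi=e^{\mu t}(1+|x|^2)$ satisfies
$\Lop\psi>0$. Let $\eta>0$. If $f-\eta\psi$ were positive somewhere,
it would attain its maximum over $Q$ at a point with $t>\tau$. There
$\Lop(f-\eta\psi)\ge0$, a contradiction. So $f\le\eta\psi$, and we let
$\eta\downarrow0$.
\end{proof}
\end{appendix}

\end{document}
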